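\documentclass{article}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{strategy}[theorem]{Strategy}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qbar}{\overline{\mathbb{Q}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\GdRB}{\mathrm{G}_{\mathrm{dRB}}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}
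\newcommand{\detK}{{\det}_K}
\newcommand{\detk}{{\det}_k}
\newcommand{\sbar}{{\overline{\sigma}}}

\title{De Rham-Betti Groups of Type IV Abelian Fourfolds:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ji's theorem that $\GdRB(A)=\MT(A)$ when $A/\qbar$ is a simple abelian fourfold of type IV or a simple CM abelian variety of prime dimension. One criterion, obtained by comparing $A$ with a CM elliptic curve, controls the centre in all cases and removes the need for the theorems of Gross and Chudnovsky on periods. The CM cases then follow from the orders of finite groups of integer matrices, and the case of a quartic endomorphism field from $\mathfrak{su}(2)\not\cong\mathfrak{su}(1,1)$. For an imaginary quadratic endomorphism field we keep Ji's use of the half twist, in a shorter form. The Mumford-Tate groups need not be known in advance.
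\end{abstract}

\tableofcontents

\section{Introduction}

The de Rham-Betti (dRB) group of an abelian variety over $\qbar$ is a subgroup of its Mumford-Tate group, and Grothendieck's period conjecture implies that the two are equal; see \cite[Chapter 7]{Andre} and \cite{BC}. The purpose of this article is to give a simpler proof of the following theorem of Ji \cite[Theorem 1.1]{Ji}.

\begin{theorem}[= Theorems \ref{thmcm}, \ref{thmquadratic} and \ref{thmquartic}]\label{main}
The equality $\GdRB(A)=\MT(A)$ holds for an abelian variety $A$ over $\qbar$ in each of the following cases.
\begin{enumerate}
\item $A$ is a simple fourfold of CM type.
\item $\dim A=4$ and $\End^\circ(A)$ is a quartic CM-field.
\item $\dim A=4$ and $\End^\circ(A)$ is an imaginary quadratic field.
\item $A$ is simple of CM type and $\dim A$ is prime.
\end{enumerate}
\end{theorem}

The first three cases exhaust the simple fourfolds of type IV \cite{MZ}. The Mumford-Tate groups in question were computed by Moonen-Zarhin \cite{MZ} and Ribet \cite{Ribet}, but we shall not use these computations.

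\subsection{De Rham-Betti and Mumford-Tate Groups}

Let $A$ be an abelian variety over $\qbar$ and put $V=\HH^1(A,\Q)$. The spaces $V$ and $\HH^1_{\mathrm{dR}}(A/\qbar)$, with the comparison isomorphism between their complexifications, form a dRB structure. Its Tannakian group is $\GdRB(A)\subset\GL(V)$. Let $h:\C^\times\to\GL(V_\R)$ be the homomorphism for which $h(z)$ acts on $V^{1,0}$ by $z$ and on $V^{0,1}$ by $\overline z$. The Mumford-Tate group $\MT(A)$ is the smallest $\Q$-subgroup of $\GL(V)$ containing all $h(z)$. The Hodge group $\Hdg(A)$ is the smallest one containing the $h(z)$ with $|z|=1$. Both are connected and reductive, and $\MT(A)=\Gm\cdot\Hdg(A)$. By the Tannakian formalism, the projections
\begin{equation}\label{surj}
\GdRB(A_1\times A_2)\to\GdRB(A_i),\qquad \MT(A_1\times A_2)\to\MT(A_i)
\end{equation}
are surjective.

Besides textbook material and the transcendence of $\pi$, we use the next two theorems. Both are also used in \cite{Ji}.

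\begin{theorem}[\cite{Deligne}, Theorem 2.11]\label{deligne}
Let $X$ be a complex abelian variety and $\tau\in\mathrm{Aut}(\C)$. The $\tau$-conjugate of a Hodge class on $X$ is a Hodge class on $X^\tau$.
\end{theorem}

\begin{theorem}\label{input}
Let $A$ be an abelian variety over $\qbar$ and $V=\HH^1(A,\Q)$.
\begin{enumerate}
\item $\GdRB(A)$ is a connected reductive subgroup of $\MT(A)$ \textup{(\cite[Section 7.5]{Andre}, \cite[Theorems 2.6 and 5.12]{KSV})}.
\item The commutants of $\GdRB(A)$ and of $\MT(A)$ in $\End(V)$ both equal the image of $\End^\circ(A)$ \textup{(\cite[Theorem 3.8]{BC})}.
\end{enumerate}
\end{theorem}

The inclusion in (1) comes from Deligne's theorem. Reductivity and (2) come from W\"ustholz's analytic subgroup theorem \cite{Wustholz}.

Before Ji's work, the equality $\GdRB=\MT$ was known for products of elliptic curves \cite{KSV,Kahn} and for abelian surfaces with nontrivial endomorphisms \cite{KSV}. An earlier version of part of \cite{Ji} is \cite{JiThesis}. We know of the recent manuscript \cite{OpenAI} on algebraic relations among periods only through a citation. We do not use it and make no comparison with it.

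\subsection{Outline of the Proof}

In every case of Theorem \ref{main}, $K=\End^\circ(A)$ is a CM-field, say of degree $2n$. The identity component $S$ of $\GdRB(A)\cap\SL(V)$ lies in the unitary group of $V$ over $K$.

\begin{strategy}\label{strategy}
Show that $S$ contains the special unitary group, and that the torus $\detK(S)$ has dimension at least $n-1$. By Proposition \ref{criterion}, these two facts imply $\GdRB(A)=\MT(A)$.
\end{strategy}

The proposition rests on a comparison of $A$ with a CM elliptic curve, to which we apply Theorem \ref{input}. It replaces every use in \cite{Ji} of Gross's period formula \cite{Gross} and of Chudnovsky's theorem, and also the computation of centres in \cite[Section 4.1]{Ji}. The idea of relating a determinant to a CM elliptic curve is already central to \cite{Gross}. The description of codimension one subtori that we reprove along the way is \cite[Key Lemma 7.3]{MZ}.

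\subsubsection{Simple CM Abelian Varieties}
The Galois group of $K$ acts faithfully on the character lattice of $S$, and its order is divisible by $2\dim A$. This gives the required bound on $\dim S$, except for one dihedral group, which simplicity excludes. The argument replaces the case analysis of signed permutation matrices in \cite[Section 3.1]{Ji}. The Galois action on characters is a classical source of lower bounds for Mumford-Tate tori; see \cite[Theorem 2]{Ribet} and \cite{Dodson}. The dihedral exception is also known; see \cite{Schappacher} and \cite[Section 3.2]{Ji}.

\subsubsection{Fourfolds with an Imaginary Quadratic Endomorphism Field}
Here the main idea is Ji's \cite[Section 4.3]{Ji}: van Geemen's half twist \cite{vG} produces an auxiliary abelian variety, which descends to $\qbar$ by Deligne's theorem. We prove the descent by a countability argument, so that no algebraic projector has to be constructed. Compare \cite[Lemma 3.6]{PVZ}.

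\subsubsection{Fourfolds with a Quartic CM Endomorphism Field}
As in \cite[Section 4.4]{Ji}, the key is the positivity of a polarization. We use it only to see that the real Lie algebra of $S$ maps onto both $\mathfrak{su}(2)$ and $\mathfrak{su}(1,1)$. This replaces the computations with quaternion algebras and weight vectors.

\subsection{Notation and Conventions}
\begin{enumerate}
\item $\qbar$ is the algebraic closure of $\Q$ in $\C$, and $\End^\circ(A)=\End(A)\otimes\Q$.
\item For a number field $K$ we put $T_K=\mathrm{Res}_{K/\Q}\Gm$. A \emph{CM-type} of a CM-field is a set containing one embedding from each conjugate pair.
\item $R'$ is the derived group of an algebraic group $R$. The subgroup $\Gm\subset\GL(V)$ is the group of scalars.
\end{enumerate}

\section{Abelian Varieties with a CM Endomorphism Field}

This section establishes the criterion of Strategy \ref{strategy}. The following notation is kept for the rest of the article.

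\begin{setup}\label{setup}
Let $A/\qbar$ have dimension $g$, and suppose that $K=\End^\circ(A)$ is a CM-field of degree $2n$. Put $V=\HH^1(A,\Q)$ and $d=\dim_KV=g/n$. Then
\[
V_\C=\bigoplus_{\sigma:K\to\qbar}V_\sigma,\qquad \dim V_\sigma=d.
\]
The multiplicities $m_\sigma=\dim V_\sigma^{1,0}$ satisfy $m_\sigma+m_\sbar=d$.

Fix a polarization form $\phi$ on $V$. Its Rosati involution is complex conjugation on $K$, so $\phi$ puts $V_\sigma$ and $V_\sbar$ in duality. Let $\UU$ be the group of $K$-linear automorphisms of $V$ preserving $\phi$. The $K$-linear determinant $\detK$ maps $\UU$ to the $n$-dimensional torus $\UU_K=\{x\in T_K: x\overline x=1\}$. Call its kernel $\SU$. For any CM-type $\Phi$ we have $\SU_\C=\prod_{\sigma\in\Phi}\SL(V_\sigma)$. Finally, put
\[
G=\GdRB(A),\qquad M=\MT(A),\qquad H=\Hdg(A),\qquad S=(G\cap\SL(V))^\circ.
\]
Since $H=(M\cap\SL(V))^\circ$, we have $S\subset H\subset\UU$. By Theorem \ref{input}(2), the centres of $G$ and $M$ lie in $T_K$. In particular they act by scalars on each $V_\sigma$.
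\end{setup}

\subsection{The Eigenspace Representations}

Part (1) of the next lemma is a special case of \cite[Theorem 4.2]{JiWeight}.

\begin{lemma}\label{basic}
In Setup \ref{setup} the following hold.
\begin{enumerate}
\item $G=\Gm\cdot S$.
\item The $V_\sigma$ are irreducible and pairwise non-isomorphic representations of $S$. They remain irreducible under $S'=G'$.
\item If some $V_\sigma$ carries a nondegenerate $S'$-invariant bilinear form, then $\detK(S)\neq1$, and $m_\tau\neq d/2$ for some $\tau$.
\item If $d>1$, then $0<m_\sigma<d$ for some $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The dRB structure $\wedge^{2g}V\cong\Q(-g)$ is nontrivial because $\pi$ is transcendental. So $\det$ is a nontrivial $\Q$-rational character of $G$, and hence of its connected centre. This centre therefore contains a nontrivial split subtorus. The only such subtorus of $T_K$ is $\Gm$. Thus $\Gm\subset G$, and $G=\Gm\cdot S$ by dimension and connectedness.

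(2) By (1) and Theorem \ref{input}, $S_\C$ is reductive with commutant $K\otimes\C=\prod_\sigma\C$. This is the first assertion. The second holds because the centre of $S$ acts on $V_\sigma$ by scalars.

(3) Suppose that $\detK(S)=1$. The centre of $S$ lies in $T_K$, where $\detK(x)=x^d$, so it is finite and $S=S'$. Then $V_\sigma\cong V_\sigma^*\cong V_\sbar$ as representations of $S$, contrary to (2). If all $m_\tau$ were $d/2$, then $\detK$ would kill $h(z)$ for $|z|=1$. It would then kill $H$, and hence $S$.

(4) Otherwise $h(z)$ is a scalar on each $V_\sigma$. Then $M\subset T_K$, and (2) forces $d=1$.
\end{proof}

\subsection{Determinants and a Criterion for Equality}

\begin{lemma}\label{weil}
Let $k\subset K$ be an imaginary quadratic field. If $\detk(S)=1$, then $\detk(H)=1$.
\end{lemma}

\begin{proof}
Fix an embedding $s$ of $k$, and use it to identify $T_k(\R)$ with $\C^\times$. Let $a$ and $b$ be the dimensions of the $s$-eigenspaces in $V^{1,0}$ and $V^{0,1}$, so that $\detk h(z)=z^a\overline z^{\,b}$. It suffices to show that $a=b$.

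Choose an elliptic curve $E/\qbar$ with CM by $k$ such that $k$ acts on $\HH^{1,0}(E)$ through $s$. The action on the $k$-line $\HH^1(E,\Q)$ defines $\psi:\MT(E)\hookrightarrow T_k$, with $\psi(h(z))=z$. The $\Q$-homomorphisms $\detk$ and $\psi^a\overline\psi{}^{\,b}$ from $\MT(A\times E)$ to $T_k$ agree on $h(\C^\times)$, so they are equal. Hence
\[
\detk\big/\,\overline{\detk}=(\psi/\overline\psi)^{a-b}\qquad\text{on }\GdRB(A\times E)\subset\MT(A\times E).
\]
The left side factors through $G=\Gm\cdot S$ and is trivial on both factors. By \eqref{surj}, $(\psi/\overline\psi)^{a-b}$ is trivial on $\GdRB(E)$. If $a\neq b$, connectedness gives $\psi=\overline\psi$ on $\GdRB(E)$. This group then consists of scalars, which contradicts Theorem \ref{input}(2) for $E$.
\end{proof}

\begin{proposition}\label{criterion}
If $\SU\subset S$ and $\dim\detK(S)\geq n-1$, then $G=M$.
\end{proposition}

\begin{proof}
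It suffices to show that $\detK(H)\subset\detK(S)$, for then $S=H$ and Lemma \ref{basic}(1) applies. This is clear if $\detK(S)=\UU_K$. Otherwise $\detK(S)$ is the kernel of a primitive character $\chi$ of $\UU_K$, which is unique up to sign.

Regard the embeddings of $K$ as characters of $\UU_K$. Then $\sbar=-\sigma$, and every CM-type is a basis of the character lattice. Choose a CM-type $\Phi$ such that $\chi=\sum_{\sigma\in\Phi}c_\sigma\sigma$ with all $c_\sigma\geq0$. The group $\mathrm{Gal}(\qbar/\Q)$ permutes the embeddings transitively and sends $\chi$ to $\pm\chi$. So the $c_\sigma$ are all equal, hence all $1$, and each Galois element sends $\Phi$ to $\Phi$ or to $\overline\Phi$. The stabilizer of $\Phi$ therefore has index two. It does not contain complex conjugation, so its fixed field $k_0$ is imaginary quadratic.

Fix $\sigma\in\Phi$. A Galois element $\gamma$ fixes $k_0$ pointwise if and only if $\gamma\sigma\in\Phi$. It follows that $k_0\subset\sigma(K)$, and that $\Phi$ is the set of embeddings that agree with $\sigma$ on $k=\sigma^{-1}(k_0)$. Thus $\chi\circ\detK=\sigma\circ\detk$ on $\UU$. In particular $\detk(S)=1$. By Lemma \ref{weil} we get $\detk(H)=1$, so $\detK(H)\subset\ker\chi=\detK(S)$.
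\end{proof}

\section{De Rham-Betti Groups of Simple CM Abelian Varieties}

\begin{theorem}\label{thmcm}
Let $A/\qbar$ be a simple CM abelian variety whose dimension $g$ is prime or equal to $4$. Then $\GdRB(A)=\MT(A)$.
\end{theorem}

We are in Setup \ref{setup} with $n=g$ and $d=1$. So $\SU$ is trivial and $S$ is a subtorus of $\UU_K$. Let $\Gamma$ be the Galois group of the Galois closure of $K$. Its order is divisible by $[K:\Q]=2g$.

\begin{lemma}\label{faithful}
The group $\Gamma$ embeds in $\GL_r(\Z)$, where $r=\dim S$.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts on the character lattice $X^*(S)\cong\Z^r$. The map $\sigma\mapsto\sigma|_S$ from the embeddings of $K$ to $X^*(S)$ is equivariant, and it is injective by Lemma \ref{basic}(2). Since $\Gamma$ acts faithfully on the embeddings, it acts faithfully on $X^*(S)$.
\end{proof}

\begin{lemma}\label{dihedral}
If $g=4$, then $\Gamma$ is not dihedral of order $8$.
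\end{lemma}

\begin{proof}
Suppose that it is. Then $K$ is Galois, and we identify its embeddings with the elements of $\Gamma$. Let $\rho\in\Gamma$ have order $4$. Complex conjugation is central, so it equals $\rho^2$. The CM-type $\Phi=\{\sigma:m_\sigma=1\}$ contains one element of each pair $\{\gamma,\rho^2\gamma\}$. Therefore
\[
\Phi=\{\alpha,\rho\alpha,\beta,\rho\beta\}\qquad\text{for some }\alpha\in\langle\rho\rangle,\ \beta\notin\langle\rho\rangle.
\]
The element $t=\alpha^{-1}\beta$ lies outside $\langle\rho\rangle$, so it is an involution. Hence $\alpha t=\beta$ and $\beta t=\alpha$, which gives $\Phi t=\Phi$.

Identify $V$ with $K$ as a $K$-vector space. Then $t$ is a $\Q$-linear automorphism of $V$ that sends $V_\sigma$ to $V_{\sigma t}$. It thus preserves the Hodge decomposition. But it is not $K$-linear, contrary to $\End^\circ(A)=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcm}]
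By Proposition \ref{criterion}, it suffices to show that $r\geq g-1$.

If $g$ is prime, then $\Gamma\subset\GL_r(\Z)$ contains an element of order $g$. Its characteristic polynomial is divisible by the $g$-th cyclotomic polynomial, so $r\geq g-1$.

If $g=4$ and $r\leq2$, then $\Gamma$ embeds in $\GL_2(\Z)$. A finite subgroup of $\GL_2(\Z)$ is cyclic of order $m$ or dihedral of order $2m$, with $m\in\{1,2,3,4,6\}$. As $8$ divides $|\Gamma|$, the group $\Gamma$ is dihedral of order $8$. This contradicts Lemma \ref{dihedral}.
\end{proof}

\section{De Rham-Betti Groups of the Remaining Fourfolds}

\subsection{Fourfolds with Imaginary Quadratic Endomorphism Fields}

\begin{theorem}\label{thmquadratic}
Let $A/\qbar$ be an abelian fourfold such that $\End^\circ(A)$ is an imaginary quadratic field. Then $\GdRB(A)=\MT(A)$.
\end{theorem}

We need a standard fact about $\SL_4$, used in the same way in \cite[Section 7.4]{MZ}, and an extension of Theorem \ref{input}(2) to part of $\HH^3$.

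\begin{lemma}\label{sl4}
Let $R\subsetneq\SL_4(\C)$ be a connected semisimple subgroup acting irreducibly on $\C^4$. Then $R$ preserves a nondegenerate bilinear form, and $\wedge^2\C^4$ is reducible under $R$.
\end{lemma}

\begin{proof}
Apart from $\mathfrak{sl}_4$, the semisimple Lie algebras with a faithful irreducible representation of dimension $4$ are $\mathfrak{sl}_2$, $\mathfrak{sp}_4$ and $\mathfrak{sl}_2\times\mathfrak{sl}_2=\mathfrak{so}_4$. The representation is symplectic in the first two cases and orthogonal in the third. The space $\wedge^2\C^4$ splits as $1+5$ under $\mathrm{Sp}_4$ and as $3+3$ under $\mathrm{SO}_4$.
\end{proof}

\begin{proposition}\label{transfer}
Let $Y$ be an abelian variety over $\qbar$, and let $N\subset\HH^3(Y,\Q)$ be a Hodge substructure of type $\{(2,1),(1,2)\}$. Then every $\GdRB(Y)$-stable subspace of $N_\C$ is $\MT(Y)$-stable.
\end{proposition}

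\begin{proof}
The Hodge structure $N(1)$ is polarizable of type $\{(1,0),(0,1)\}$. So $N(1)\cong\HH^1(B,\Q)$ for a complex abelian variety $B$.

We first show that $B$ has a model over $\qbar$. The injection $\HH^1(B,\Q)\to\HH^3(Y,\Q)(1)$ is given by a Hodge class on $B\times Y$. Let $\tau\in\mathrm{Aut}(\C/\qbar)$, so that $Y^\tau=Y$. By Theorem \ref{deligne}, the conjugate class defines a morphism of Hodge structures $\HH^1(B^\tau,\Q)\to\HH^3(Y,\Q)(1)$. It is injective, since its de Rham realization is the conjugate of an injective map. The space $\HH^3(Y,\Q)$ has only countably many subspaces, so the $B^\tau$ lie in countably many isogeny classes. Each of these contains only countably many polarized abelian varieties up to isomorphism. Hence, for any polarization $\lambda$ of $B$, the point $(B,\lambda)$ of the coarse moduli space has a countable orbit under $\mathrm{Aut}(\C/\qbar)$. A transcendental number has an uncountable orbit, so this point is defined over $\qbar$. We may therefore take $B$ over $\qbar$.

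The isomorphism $N(1)\cong\HH^1(B,\Q)$ is equivariant for $\MT(Y\times B)$, and hence for its subgroup $\GdRB(Y\times B)$. The Tate twist changes these actions only by a character. So, by \eqref{surj}, the $\GdRB(Y)$-stable subspaces of $N_\C$ correspond to the $\GdRB(B)$-stable subspaces of $\HH^1(B,\C)$, and likewise for $\MT$. By Theorem \ref{input}, a $\GdRB(B)$-stable subspace is the image of a projector in $\End^\circ(B)\otimes\C$. It is therefore $\MT(B)$-stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmquadratic}]
We are in Setup \ref{setup} with $n=1$ and $d=4$. By Proposition \ref{criterion}, it suffices to show that $S'=\SU$. Suppose not. Choose $\sigma$ with $m_\sigma\leq2$. By Lemma \ref{basic}(2), we may apply Lemma \ref{sl4} to $S'_\C\subsetneq\SL(V_\sigma)$. It gives a nondegenerate $S'$-invariant form on $V_\sigma$, so $m_\sigma=1$ by Lemma \ref{basic}(3) and (4). It also gives a nonzero proper $S'$-stable subspace $W\subset\wedge^2V_\sigma$. The centre of $G$ acts on $V_\sigma$ by scalars, so $W$ is $G$-stable.

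Let $E/\qbar$ be an elliptic curve with CM by $K$, chosen so that the $\sigma$-eigenline $E_\sigma\subset\HH^1(E,\C)$ has type $(1,0)$. Consider the half twist
\[
(\wedge^2V_\sigma\otimes E_\sigma)\oplus(\wedge^2V_\sbar\otimes E_\sbar)\subset\HH^3(A\times E,\C).
\]
The two summands are defined over $\qbar$ and are permuted by the Galois group. Their sum is thus $N_\C$ for a rational Hodge substructure $N$. Since $m_\sigma=1$, the types in $\wedge^2V_\sigma$ are $(1,1)$ and $(0,2)$, so $N$ has type $\{(2,1),(1,2)\}$. The subspace $W\otimes E_\sigma$ is stable under $\GdRB(A\times E)$. By Proposition \ref{transfer}, it is stable under $\MT(A\times E)$. By \eqref{surj}, $W$ is $M$-stable.

As $\wedge^2V_\sigma$ is irreducible under $\SL(V_\sigma)$, we obtain $S'\subset M'\subsetneq\SU$. By Lemma \ref{sl4} again, $M'$ preserves a nondegenerate form on $V_\sigma$. So $M$ acts on $V_\sigma$ by similitudes. The eigenvalues of a similitude with multiplier $c$, counted with multiplicity, are permuted by $x\mapsto c/x$. The eigenvalues of $h(z)$ on $V_\sigma$ are $z,\overline z,\overline z,\overline z$. For nonreal $z$ this forces $z^2=c=\overline z^{\,2}$, which fails for $z=1+\sqrt{-1}$.
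\end{proof}

\subsection{Fourfolds with Quartic CM Endomorphism Fields}

\begin{theorem}\label{thmquartic}
Let $A/\qbar$ be an abelian fourfold such that $\End^\circ(A)$ is a quartic CM-field. Then $\GdRB(A)=\MT(A)$.
\end{theorem}

\begin{proof}
We are in Setup \ref{setup} with $n=d=2$. The group $S'\subset\SU$ preserves a nondegenerate alternating form on each plane $V_\sigma$. By Lemma \ref{basic}(3), the torus $\detK(S)$ has dimension at least $1=n-1$, and $m_\tau\in\{0,2\}$ for some $\tau$. By Lemma \ref{basic}(4), $m_\sigma=1$ for some $\sigma$.

The group $\UU(\R)$ preserves the Hermitian form $\sqrt{-1}\,\phi(v,\overline w)$ on $V_\C$. By the Riemann relations, this form is definite of opposite signs on $V^{1,0}$ and $V^{0,1}$. It is therefore definite on $V_\tau$ and has signature $(1,1)$ on $V_\sigma$. The actions on these two planes give homomorphisms
\[
\mathrm{Lie}(S')_\R\to\mathfrak{su}(2),\qquad \mathrm{Lie}(S')_\R\to\mathfrak{su}(1,1).
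\]
Each image is semisimple, and is nonzero by Lemma \ref{basic}(2). It thus has dimension at least $3$, so both maps are onto. The simple real Lie algebras $\mathfrak{su}(2)$ and $\mathfrak{su}(1,1)$ are not isomorphic, so they are distinct factors of $\mathrm{Lie}(S')_\R$. Hence $\dim S'\geq6=\dim\SU$, and $S'=\SU$. Proposition \ref{criterion} now gives $G=M$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Andre} Y. Andr\'e, \emph{Une introduction aux motifs (motifs purs, motifs mixtes, p\'eriodes)}, Panoramas et Synth\`eses 17, Soc. Math. France, 2004.

\bibitem{BC} J.-B. Bost and F. Charles, Some remarks concerning the Grothendieck period conjecture, \emph{J. reine angew. Math.} 714 (2016), 175--208.

\bibitem{Deligne} P. Deligne, Hodge cycles on abelian varieties, in \emph{Hodge Cycles, Motives, and Shimura Varieties}, Lecture Notes in Math. 900, Springer, 1982, 9--100.

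\bibitem{Dodson} B. Dodson, On the Mumford-Tate group of an abelian variety with complex multiplication, \emph{J. Algebra} 111 (1987), 49--73.

\bibitem{vG} B. van Geemen, Half twists of Hodge structures of CM-type, \emph{J. Math. Soc. Japan} 53 (2001), 813--833.

\bibitem{Gross} B. H. Gross, On the periods of abelian integrals and a formula of Chowla and Selberg, \emph{Invent. Math.} 45 (1978), 193--211.

\bibitem{JiThesis} Z. Ji, De Rham-Betti groups of type IV abelian varieties, arXiv:2511.01072, 2025.

\bibitem{JiWeight} Z. Ji, Weight of the de Rham-Betti structures of abelian varieties, arXiv:2605.07009, 2026.

\bibitem{Ji} Z. Ji, De Rham-Betti groups of type IV abelian fourfolds, arXiv:2607.23171, 2026.

\bibitem{Kahn} B. Kahn, The fullness conjectures for products of elliptic curves, with an appendix by C. Demarche, \emph{J. reine angew. Math.} 819 (2025), 301--318.

\bibitem{KSV} T. Kreutz, M. Shen and C. Vial, De Rham-Betti classes with coefficients, arXiv:2206.08618.

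\bibitem{MZ} B. Moonen and Yu. Zarhin, Hodge classes and Tate classes on simple abelian fourfolds, \emph{Duke Math. J.} 77 (1995), 553--581.

\bibitem{OpenAI} OpenAI, Monodromy and algebraic relations among periods, manuscript, December 2026, as cited in arXiv:2612.32259.

\bibitem{PVZ} S. Patrikis, J. F. Voloch and Yu. Zarhin, Anabelian geometry and descent obstructions on moduli spaces, \emph{Algebra Number Theory} 10 (2016), 1191--1219.

\bibitem{Ribet} K. Ribet, Hodge classes on certain types of abelian varieties, \emph{Amer. J. Math.} 105 (1983), 523--538.

\bibitem{Schappacher} N. Schappacher, Zur Existenz einfacher abelscher Variet\"aten mit komplexer Multiplikation, \emph{J. reine angew. Math.} 292 (1977), 186--190.

\bibitem{Wustholz} G. W\"ustholz, Algebraische Punkte auf analytischen Untergruppen algebraischer Gruppen, \emph{Ann. of Math.} 129 (1989), 501--517.

\end{thebibliography}

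\end{document}
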